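# Flat surfaces and the bi-Lipschitz embedding problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that flatness gives no control on the dimension in which a surface can be embedded in a bi-Lipschitz way. For $3\le d<n$ there are $d$-dimensional chord-arc surfaces in $\mathbb R^n$, with small and even vanishing constant, that have no bi-Lipschitz embedding in $\mathbb R^{n-1}$. In Hilbert space there are such surfaces that embed in no Euclidean space. More precisely, from any set $A\subset\mathbb R^{n-2}$ we build a surface $\Sigma_A\subset \mathbb R^n$ of this type which, for $N\ge\max(d,4)$, embeds in $\mathbb R^N$ exactly when $A$ embeds in $\mathbb R^{N-2}$. Thus the bi-Lipschitz parameterization problem for Ahlfors-regular Reifenberg-flat sets contains the bi-Lipschitz embedding problem for arbitrary subsets of Hilbert space.

## 1. Introduction

This paper is about what remains of the bi-Lipschitz version of Reifenberg's theorem when its summability assumption is removed. We start by recalling that result. For two sets $E$ and $F$ that meet the ball $B(x,r)$, set

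$$d_{x,r}(E,F)=\frac1r\max\Big\{\sup_{y\in E\cap B(x,r)}\operatorname{dist}(y,F)\,,\ \sup_{y\in F\cap B(x,r)}\operatorname{dist}(y,E)\Big\}.\tag{1.1}$$

Let $\beta_\infty(x,r)$ be the infimum, over the $d$-planes $P$ through $x$, of $r^{-1}\sup_{y\in E\cap B(x,r)}\operatorname{dist}(y,P)$.

**Theorem 1.2** (David and Toro [DT, Theorem 1.13]). *For $0<d<n$ there is $\varepsilon>0$ with the following property. Let $E\subset\mathbb R^n$ be closed, with $0\in E$. Suppose that for $x\in E\cap B(0,10)$ and $0<r\le10$ there is a $d$-plane $P$ through $x$ with $d_{x,r}(E,P)\le\varepsilon$, and that $\sum_{j\ge0}\beta_\infty(x,10^{-j})^2$ is bounded on $E\cap B(0,10)$. Then $E$ coincides in $B(0,1)$ with the image of a $d$-plane by a bi-Lipschitz homeomorphism of $\mathbb R^n$.*

Without the sum one still gets a bi-Hölder homeomorphism, with exponents close to $1$ [R]. Boundedness of the sum is not necessary for a bi-Lipschitz one, and it is an old problem to find conditions that are both necessary and sufficient; see [Se], [To], [HS], [DPT]. The natural class in which to look is that of the chord-arc surfaces with small constant of Semmes [Se]. We use a strong form of the definition.

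Throughout, $H$ is either $\mathbb R^n$ or $\ell^2$, and in the second case we write $n=\infty$. We identify $\mathbb R^N$ with the span of the first $N$ basis vectors. A *surface* is a closed set $\Sigma\subset H$ which, except perhaps at one point, is a smooth $d$-dimensional submanifold. We denote by $\omega_d$ the volume of the unit ball of $\mathbb R^d$, and by $\pi_P$ the orthogonal projection on the direction of a plane $P$.

**Definition 1.3.** For $x\in\Sigma$ and $r>0$, let $\gamma_\Sigma(x,r)$ be the infimum of the numbers $\gamma$ for which there is a $d$-plane $P$ through $x$ such that

$$d_{x,r}(\Sigma,P)\le\gamma,\tag{1.4}$$

$$\big|\mathcal H^d(\Sigma\cap B(x,r))-\omega_dr^d\big|\le\gamma r^d,\tag{1.5}$$

$$\int_{\Sigma\cap B(x,r)}\|\pi_{T_y\Sigma}-\pi_P\|\,d\mathcal H^d(y)\le\gamma r^d.\tag{1.6}$$

We call $\Sigma$ an *$\varepsilon$-chord-arc surface* if $\gamma_\Sigma(x,r)\le\varepsilon$ for all $x$ and $r$. It has *vanishing constant* if in addition $\sup_x\gamma_\Sigma(x,r)$ tends to $0$ with $r$.

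For small $\varepsilon$ these surfaces are Reifenberg-flat and Ahlfors-regular. When $n<\infty$, a bi-Lipschitz image of a plane covers all but a small part of each ball of $\Sigma$ [DT, Theorem 15.39]. Huang, Bian and Li [HBL] recently proved that the smooth ones have quasisymmetric parameterizations with uniform bounds. On the other hand, Huang and Bian [HB] adapted an argument of Bishop [Bi] to show that there is no uniform bi-Lipschitz bound, and [HBL] contains hypersurfaces with vanishing constant that do not embed in $\mathbb R^d$ even locally.

These counterexamples concern the target $\mathbb R^d$ only. They leave room for a version of Whitney's theorem, with a bi-Lipschitz embedding in some dimension that depends on $d$ alone. Our first result says that not even one dimension can be saved.

**Theorem 1.7.** *Let $3\le d<n\le\infty$ and $\varepsilon>0$. There is a $d$-dimensional $\varepsilon$-chord-arc surface $\Sigma\subset H$ with vanishing constant, which is homeomorphic to $\mathbb R^d$, smooth except at the origin, and equal to $\mathbb R^d$ outside of $B(0,1)$, and such that no neighborhood of the origin in $\Sigma$ has a bi-Lipschitz embedding in $\mathbb R^N$ for any integer $N<n$.*

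Lang and Plaut [LP] asked whether every doubling subset of $\ell^2$ has a bi-Lipschitz embedding in a Euclidean space, and a counterexample was given in [O]. The case $n=\infty$ shows that the answer remains negative for Ahlfors-regular, asymptotically flat, three-dimensional manifolds.

Theorem 1.7 comes from an exact correspondence. Write $H=\mathbb R^2\times H'$, so that $H'$ is $\mathbb R^{n-2}$ or $\ell^2$. From any set $A\subset H'$ with at least two points, we shall build a surface $\Sigma_A$ with all the regularity properties listed in Theorem 1.7.

**Theorem 1.8.** *Let $3\le d<n\le\infty$, and let $N$ be an integer with $\max(d,4)\le N\le n$. For the surface $\Sigma_A$ constructed in Section 8, the following are equivalent.*

*(a) $A$ has a bi-Lipschitz embedding in $\mathbb R^{N-2}$.*

*(b) Some neighborhood of the origin in $\Sigma_A$ has a bi-Lipschitz embedding in $\mathbb R^N$.*

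*(c) Some bi-Lipschitz homeomorphism of $H$ maps $\Sigma_A$ into $\mathbb R^N$, and onto $\mathbb R^d$ if $N=d$.*

*The implication from (b) to (a) holds for every $N\ge3$.*

In particular, for $d\ge4$ the surface $\Sigma_A$ has a parameterization as in Theorem 1.2 if and only if $A$ embeds in $\mathbb R^{d-2}$. Any characterization of the flat surfaces with a bi-Lipschitz parameterization must therefore also recognize the subsets of $H'$ that embed in $\mathbb R^{d-2}$. Here are two instances.

**Corollary 1.9.** *(i) Let $A\subset\mathbb R^3$ be a finite graph, drawn with straight edges. The chord-arc hypersurface $\Sigma_A\subset\mathbb R^5$ is bi-Lipschitz equivalent to $\mathbb R^4$ if and only if the graph is planar.*

*(ii) Let $d\ge7$ and $n=2d-1$. No algorithm decides, given a finite simplicial complex $A\subset\mathbb R^{n-2}$ with rational vertices, whether $\Sigma_A$ is bi-Lipschitz equivalent to $\mathbb R^d$.*

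All of this is deduced from a quantitative statement about finite sets. A map $f$ is $L$-bi-Lipschitz if $L^{-1}|x-y|\le|f(x)-f(y)|\le L|x-y|$. Let $c_N(X)$ be the infimum of the $L$ such that $X$ has an $L$-bi-Lipschitz embedding in $\mathbb R^N$.

**Theorem 1.10.** *Let $3\le d<n\le\infty$ and $0<\varepsilon\le1/10$, and let $A\subset H'$ be finite, with at least two points. The surfaces $\Sigma_m$, $m\ge0$, constructed from $A$ in Section 5 are $\varepsilon$-chord-arc. Each is the image of $\mathbb R^d$ by a smooth diffeomorphism of $H$ that is the identity outside of $B(0,1/2)$. Moreover,*

$$\liminf_{m\to\infty}c_N(\Sigma_m\cap B(0,1))\ge c_{N-2}(A)\quad\text{for every }N\ge3.\tag{1.11}$$

*Conversely, suppose that $\max(d,4)\le N\le n$ and that $A$ has an $L$-bi-Lipschitz embedding in $\mathbb R^{N-2}$. Then for every $m$ there is a $CL^2$-bi-Lipschitz diffeomorphism $F_m$ of $H$, equal to the identity outside of $B(0,1/2)$, such that $F_m(\Sigma_m)\subset\mathbb R^N$. Here $C$ is an absolute constant.*

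The same sequence $\{\Sigma_m\}$ works for all $N$.

The reader may keep the following picture in mind. To each point $a_i\in A$ we attach a periodic union of horizontal and vertical strips in $\mathbb R^2$, and we lift it to a flat sheet at the height $a_i$. Any two sheets pass over each other somewhere, but at most two lie over a given point. This is why a very flat surface with only one more dimension can contain all of them. We repeat the operation near each sheet, at smaller and smaller scales. A bi-Lipschitz map must then act on some copy of the pattern almost like a single linear map, followed by one translation for each sheet. These translation vectors give an embedding of $A$.

The rigidity mechanism is taken from [O]: sheets over crossing strips of very different widths, and a derivative that is maximal for the lexicographic order. It belongs to the line of maximal stretching arguments of [BK], [Mc] and [La], and we give a full proof of the version that we need. The slow logarithmic spirals of Section 3 are classical. The contributions of this paper are the realization of the sheets inside a chord-arc surface, the exact loss of two dimensions in (1.11), and the converse statement.

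We do not obtain a geometric characterization of the bi-Lipschitz images of $\mathbb R^d$; we show what such a characterization would have to include. We do not know whether Theorem 1.7 holds for $d=2$, where the surface has no room for two sheets to pass over each other.

The paper is organized as follows. Section 2 contains two lemmas on flatness. In Section 3 we construct diffeomorphisms of $H'$ that move two small balls by translations, and in Section 4 we arrange them in a periodic pattern. The surfaces $\Sigma_m$ are defined in Section 5. The maps $F_m$ are constructed in Section 6, and (1.11) is proved in Section 7. Section 8 contains the proofs of Theorems 1.7 and 1.8 and of Corollary 1.9.

## 2. Two ways to check flatness

In this section the constants $C$ depend only on $d$. Note that $\gamma_\Sigma(x,t)$ depends only on $\Sigma\cap B(x,2t)$.

**Lemma 2.1.** *Let $\Phi:\mathbb R^d\to H$ be smooth and $(1+\eta)$-bi-Lipschitz, with $\eta$ small. Then $\Phi(\mathbb R^d)$ is a $C\eta^{1/4}$-chord-arc surface.*

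*Proof.* By translation and dilation, it is enough to consider the unit ball centered at $\Phi(0)=0$. By polarization,

$$|\langle\Phi(u),\Phi(u')\rangle-\langle u,u'\rangle|\le C\eta\quad\text{for }u,u'\in B(0,3).$$

Let $T$ be the linear map that agrees with $\Phi$ on the standard basis. Then $T$ is $(1+C\eta)$-bi-Lipschitz, and expanding the square gives $|\Phi(u)-Tu|^2\le C\eta$ on $B(0,3)$. This yields (1.4) with $P=T(\mathbb R^d)$.

The set $\Phi^{-1}(B(0,1))$ lies between the balls of radii $(1+\eta)^{-1}$ and $1+\eta$, which gives (1.5).

Finally, with $B=B(0,2)$ and Hilbert–Schmidt norms,

$$\int_B|D\Phi-T|^2=\int_B\big(|D\Phi|^2-|T|^2\big)-2\int_B\langle D\Phi-T,T\rangle\le C\eta+C\eta^{1/2},$$

where the last integral is estimated by the divergence theorem. Since $\|\pi_{D\Phi(u)(\mathbb R^d)}-\pi_P\|\le C|D\Phi(u)-T|$, (1.6) follows from the Cauchy–Schwarz inequality. $\square$

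**Lemma 2.2.** *Let $\Sigma$ be a $\gamma$-chord-arc surface, with $\gamma\le1/10$. Let $\Sigma'$ be a surface, and let $x\in\Sigma'$, $t>0$ and $0<\delta\le1/10$. Suppose that in $B(x,2t)$ each point of either surface lies within $\delta t$ of the other one, and that the part of their symmetric difference in $B(x,2t)$ has measure at most $\delta t^d$. Then $\gamma_{\Sigma'}(x,t)\le\gamma+C\delta$.*

*Proof.* Choose $\bar x\in\Sigma$ with $|\bar x-x|\le\delta t$. Take a plane that satisfies (1.4)–(1.6) for $\Sigma$ in $B(\bar x,(1+3\delta)t)$, with the constant $\gamma+\delta$, and translate it so that it contains $x$. Then (1.4) for $\Sigma'$ follows from the triangle inequality. For (1.5) and (1.6), use the inclusions

$$B(\bar x,(1-\delta)t)\subset B(x,t)\subset B(\bar x,(1+3\delta)t)$$

and the fact that the tangent planes to $\Sigma$ and $\Sigma'$ agree almost everywhere on $\Sigma\cap\Sigma'$. $\square$

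## 3. Moving two balls by translations

From here to the end of Section 7 we fix a finite set $A=\{a_1,\dots,a_q\}\subset H'$, normalized so that $a_1=0$ and $\operatorname{diam}A=1$. Set $\ell_{ij}=|a_i-a_j|$, and let $\ell_*$ be the smallest nonzero $\ell_{ij}$. Let $e$ be the first basis vector of $H'$. Note that $\dim H'\ge2$.

For $0<\lambda\le1$, a *$\lambda$-configuration* is a family $v=(v_1,\dots,v_q)$ in $H'$ such that

$$v_1=0\quad\text{and}\quad\lambda\ell_{ij}\le|v_i-v_j|\le\ell_{ij}\ \text{ for all }i,j.\tag{3.1}$$

Thus $a=(a_1,\dots,a_q)$ is a $1$-configuration. By projecting $A$ on a generic line, we find $\lambda_0\in(0,1]$ such that the line $\mathbb Re$ contains a $\lambda_0$-configuration. After a dilation, this says that

$$A\text{ has a }\lambda_0^{-1/2}\text{-bi-Lipschitz embedding in }\mathbb R.\tag{3.2}$$

Fix smooth functions $\alpha,\beta:[0,1]\to[0,1]$ such that $\alpha(0)=0$, $\alpha=1$ on $[1/2,1]$, $\beta=0$ on $[0,1/2]$, and $\beta(1)=1$.

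**Proposition 3.3.** *For each $\eta\in(0,1/10)$ there are constants $R\ge4$, $M\ge1$ and $\rho\in(0,\ell_*/10]$, that depend only on $\eta$, $\ell_*$ and $\lambda_0$, with the following property. Let $v$ be a $\lambda$-configuration, with $\lambda_0\le\lambda\le1$. Then for $1\le i,j\le q$ there is a smooth family of diffeomorphisms $\varphi^{ij}_{s,t}$ of $H'$, $(s,t)\in[0,1]^2$, such that:*

*(a) $\varphi^{ij}_{s,t}$ is the identity outside of $B(0,R)$, and $|\partial_s\varphi^{ij}_{s,t}|+|\partial_t\varphi^{ij}_{s,t}|\le M$.*

*(b) $\varphi^{ij}_{s,t}$ is $C\lambda^{-1}$-bi-Lipschitz, with $C$ absolute. It is $(1+\eta)$-bi-Lipschitz when $\lambda=1$.*

*(c) $\varphi^{ij}_{0,0}$ is the identity, $\varphi^{ij}_{s,0}$ does not depend on $j$, and $\varphi^{ij}_{0,t}$ does not depend on $i$.*

*(d) For $z\in H'$ with $|z|<\rho$,*

$$\varphi^{ij}_{1,t}(z)=v_i+z\quad\text{and}\quad\varphi^{ij}_{s,1}\big(\alpha(s)\ell_{ij}e+z\big)=v_j+z.\tag{3.4}$$

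*(e) If all the $v_i$ lie in $\mathbb R^{N-2}\subset H'$ for some $N\ge4$, we can arrange that $\varphi^{ij}_{s,t}(\mathbb R^{N-2})=\mathbb R^{N-2}$.*

It will be important that the two balls in (3.4) do not depend on $v$.

*Proof.* Let $\eta_1$ be a small absolute multiple of $\eta$. We use three kinds of maps.

**Spirals.** Choose a smooth $\chi_1:[0,\infty)\to[0,1]$ that equals $1$ on some interval $[0,c_0]$, vanishes on $[1,\infty)$, and satisfies $|u\chi_1'(u)|\le\eta_1$. For $y\in H'$, $r>0$ and a skew-symmetric operator $\Omega$ with $\|\Omega\|\le\pi$, set

$$S[y,r,\Omega](z)=y+\exp\big(\chi_1(|z-y|/r)\,\Omega\big)(z-y).$$

This map is the identity outside of $B(y,r)$, and is a rotation about $y$ on $B(y,c_0r)$. Its inverse is $S[y,r,-\Omega]$. At each point its differential is within $\pi\eta_1$ of an isometry, so it is $(1+\pi\eta_1)$-bi-Lipschitz.

**Translations.** Take $R=4+2/c_0+2/\eta_1$. Choose a smooth $\chi_2$ with values in $[0,1]$, equal to $1$ on $[0,2]$ and to $0$ on $[R,\infty)$, with $|\chi_2'|\le\eta_1$. For $|c|\le2$, the map

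$$T_c(z)=z+\chi_2(|z|)\,c$$

is a $(1+3\eta_1)$-bi-Lipschitz diffeomorphism.

**Compressions.** Write $z_1=\langle z,e\rangle$. Let $\zeta_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\lambda/10]$ and to $1$ on $[1-\lambda/10,\infty)$, with $\zeta_0'\le1+\lambda/2$. Let $\chi_3$ be smooth and nonincreasing, equal to $1$ on $[0,2]$ and to $0$ on $[4,\infty)$, with $|\chi_3'|\le1$. Set $\zeta(z)=\zeta_0(z_1)\chi_3(|z|)$. Then $|\nabla\zeta|\le3$. Also $\partial_e\zeta\le1+\lambda/2$, because $z_1>0$ wherever $\zeta_0(z_1)\ne0$.

Fix $i\ne j$, and set $\ell=\ell_{ij}$ and $\mu=|v_j-v_i|/\ell\in[\lambda,1]$. For $0\le u\le1$ define

$$Q_u(z)=z-u(1-\mu)\,\ell\,\zeta(z/\ell)\,e.$$

This map preserves the lines parallel to $e$, and its derivative along them is at least $1-(1-\lambda)(1+\lambda/2)\ge\lambda/2$. Hence it is a diffeomorphism, with $\|DQ_u\|\le4$ and $\|DQ_u^{-1}\|\le1+6/\lambda$. It is the identity when $\lambda=1$.

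The map $Q_u$ fixes the points of $B(0,\lambda\ell/10)$. It translates $B(\ell e,\lambda\ell/10)$ to the ball of the same radius centered at

$$y_u=(1-u+u\mu)\,\ell e,\qquad\text{where }\lambda\ell\le|y_u|\le1.$$

**The composition.** Choose a $2$-plane through the origin that contains $e$ and $v_j-v_i$; in the situation of (e), choose it inside $\mathbb R^{N-2}$. Let $\Omega$ generate a rotation of this plane, with $\|\Omega\|\le\pi$ and $\exp(\Omega)\,y_1=v_j-v_i$. Set

$$\psi_u=S[0,2/c_0,u\Omega]\circ S[0,\lambda\ell/2,-u\Omega]\circ S[y_u,\lambda\ell/2,-u\Omega]\circ Q_u,$$

and take $\rho=c_0\lambda_0\ell_*/10$. The two small spirals act in disjoint balls, and near their centers they undo the rotation of the large spiral. Therefore $\psi_0$ is the identity, $\psi_1(\ell e)=v_j-v_i$, and

$$\psi_u(z)=z\quad\text{and}\quad\psi_u(\ell e+z)=\exp(u\Omega)\,y_u+z\qquad\text{for }|z|<\rho.\tag{3.5}$$

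When $i=j$ we let $\ell=0$ and take $\psi_u$ to be the identity.

Now set

$$\xi(s)=\psi_{\beta(s)}(\alpha(s)\ell e),\qquad c(s,t)=(1-t)\,s\,v_i+t\,(v_j-\xi(s)),$$

and finally

$$\varphi^{ij}_{s,t}=T_{c(s,t)}\circ\psi_{\beta(s)t}.\tag{3.6}$$

Note that $|\xi(s)|\le1$, so $|c(s,t)|\le2$. Also $\xi(0)=0$ and $\xi(1)=v_j-v_i$.

Properties (b) and (e) follow from the corresponding properties of the factors. For (a), each factor is the identity outside of $B(0,R)$, is $4$-Lipschitz in $z$, and has a derivative with respect to its parameter that is bounded by $CR$. Property (c) holds because $\varphi^{ij}_{s,0}=T_{sv_i}$ and $\varphi^{ij}_{0,t}=T_{tv_j}$.

The first half of (3.4) follows from (3.5), since $c(1,t)=v_i$. For the second half, observe that

$$\psi_{\beta(s)}(\alpha(s)\ell e+z)=\xi(s)+z\quad\text{for }|z|<\rho.$$

Indeed $\psi_{\beta(s)}$ is the identity when $s\le1/2$, and otherwise $\alpha(s)=1$ and (3.5) applies. The point $\xi(s)+z$ lies in $B(0,2)$, and $c(s,1)=v_j-\xi(s)$. This proves (d). $\square$

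## 4. A periodic pattern

Set $k=d-2\ge1$, so that $\mathbb R^d=\mathbb R^2\times\mathbb R^k$ and $e\in\mathbb R^k\subset H'$. Points of $H$ will be written $(p,z)$, with $p=(p_1,p_2)\in\mathbb R^2$.

Fix $\eta$ so small that, by Lemma 2.1, smooth $(1+3\eta)$-bi-Lipschitz images of $\mathbb R^d$ are $\varepsilon/2$-chord-arc. Let $R$, $M$ and $\rho$ be given by Proposition 3.3, and set

$$Y=\max\{11M/\eta,\ 8/\lambda_0\},\qquad b=2Re.\tag{4.1}$$

The pattern depends on an integer $W\ge1$. For $1\le i\le q$ define the open set

$$X_i=\Big\{p\in\mathbb R^2;\ \operatorname{dist}\Big(\frac{p_2}Y,\,i+q\mathbb Z\Big)<\frac14\ \text{ or }\ \operatorname{dist}\Big(\frac{p_1}{WY},\,i+q\mathbb Z\Big)<\frac14\Big\}.\tag{4.2}$$

It is made of horizontal strips of width $Y/2$ and vertical strips of width $WY/2$. It is invariant under the lattice $\Lambda_W=qWY\mathbb Z\times qY\mathbb Z$. Define $X_i^*$ in the same way, with $1/3$ in place of $1/4$. Since $Y\ge12$, $X_i^*$ contains the $1$-neighborhood of $X_i$.

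Let $\chi_4:\mathbb R\to[0,1]$ be smooth, supported in $(-1/2,1/2)$, equal to $1$ on $[-1/3,1/3]$, and such that $|\chi_4'|\le10$. Let $\kappa:\mathbb R^2\to[0,1]$ be smooth and compactly supported, with $|\nabla\kappa|\le1/Y$.

For $p\in\mathbb R^2$, let $i'$ and $j'$ be the integers closest to $p_2/Y$ and $p_1/(WY)$, and let $i,j\in\{1,\dots,q\}$ be their residues modulo $q$. Set

$$s(p)=\kappa(p)\,\chi_4\Big(\frac{p_2}Y-i'\Big),\qquad t(p)=\kappa(p)\,\chi_4\Big(\frac{p_1}{WY}-j'\Big).$$

For a $\lambda$-configuration $v$ with $\lambda\ge\lambda_0$, define

$$\Phi^v(p,z)=\big(p,\ b+\varphi^{ij}_{s(p),t(p)}(z-b)\big).\tag{4.3}$$

When $v=a$ we always take $\lambda=1$.

**Lemma 4.4.** *The map $\Phi^v$ is a $C\lambda^{-1}$-bi-Lipschitz diffeomorphism of $H$, equal to the identity outside of $\operatorname{supp}\kappa\times B(b,R)$. The surface $\Gamma=\Phi^a(\mathbb R^d)$ is $\varepsilon/2$-chord-arc. If $p\in X_i^*$, $\kappa(p)=1$ and $|z|<\rho$, then*

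$$(p,b+a_i+z)\in\Gamma\iff z\in\mathbb R^k,\tag{4.5}$$

$$\Phi^v\circ(\Phi^a)^{-1}(p,b+a_i+z)=(p,b+v_i+z).\tag{4.6}$$

*Proof.* The function $s$ vanishes near the lines where $i'$ jumps, and $t$ vanishes near the lines where $j'$ jumps. So $\Phi^v$ is well defined and smooth, by Proposition 3.3(c). The statement on the support follows from (a) and (c).

Since $|\nabla s|,|\nabla t|\le11/Y$, the second coordinate of $\Phi^v$ is $\eta$-Lipschitz in $p$. Hence, if the maps $\varphi^{ij}_{s,t}$ are $K$-bi-Lipschitz, then $\Phi^v$ is $K(1-\eta)^{-1}$-bi-Lipschitz. In particular $\Phi^a$ is $(1+3\eta)$-bi-Lipschitz, and $\Gamma$ is $\varepsilon/2$-chord-arc.

If $p\in X_i^*$ and $\kappa(p)=1$, one of the two halves of (3.4) applies with the point $v_i$. It gives $y(p)\in\mathbb R^k$, independent of $v$, such that

$$\Phi^v(p,y(p)+z)=(p,b+v_i+z)\quad\text{for }|z|<\rho.$$

Both (4.5) and (4.6) follow, because $\Phi^a$ is injective. $\square$

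## 5. Construction of the surfaces $\Sigma_m$

A *sheet* is a set $S=U\times\{w\}$, where $U\subset\mathbb R^2$ is open, bounded and nonempty, and $w\in H'$. We call $w$ its *height*. We construct by induction a surface $\Sigma_m$, a finite family $\mathcal S_m$ of sheets, and a number $\tau_m>0$. The *collar* of $S=U\times\{w\}\in\mathcal S_m$ is

$$V_m(S)=\{(p,z);\ \operatorname{dist}(p,U)<\tau_m\ \text{ and }\ |z-w|<\tau_m\}.$$

We shall maintain the following two properties.

$$\text{Distinct sheets of }\mathcal S_m\text{ have heights at distance at least }\tau_m.\tag{5.1}$$

$$\text{For }S=U\times\{w\}\in\mathcal S_m,\ \ \Sigma_m\text{ coincides with }(0,w)+\mathbb R^d\text{ in }V_m(S).\tag{5.2}$$

In particular, $\Sigma_m$ contains all the sheets of $\mathcal S_m$.

Start with $\Sigma_0=\mathbb R^d$, $\tau_0=1/8$, and the single sheet $S_0=B(0,1/8)\times\{0\}$. Let $\delta\le1/(10Y)$ be small, depending also on $d$ and $\varepsilon$, and set $\delta_m=2^{-m}\delta$.

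At step $m$ we select a sheet $S=U\times\{w\}\in\mathcal S_m$ and an integer $W\ge1$. We arrange that

$$\text{for every sheet }S\text{ ever created and every }W,\text{ the pair }(S,W)\text{ is selected infinitely often.}\tag{5.3}$$

For instance, list the pairs of positive integers so that each one appears infinitely often. When the $m$th pair is $(l,W)$, select $W$ and the $l$th sheet in order of creation, or $S_0$ if that sheet does not exist yet.

Set

$$r=r_m=\delta_m\tau_m/R\qquad\text{and}\qquad h_m(p,z)=(rp,\,w+rz).$$

Choose a smooth $\tilde\kappa:\mathbb R^2\to[0,1]$, equal to $1$ where $\operatorname{dist}(p,U)\le\tau_m/4$ and to $0$ where $\operatorname{dist}(p,U)\ge\tau_m/2$, with $|\nabla\tilde\kappa|\le10/\tau_m$. The function $\kappa(p)=\tilde\kappa(rp)$ satisfies $|\nabla\kappa|\le1/Y$, so we can use it in Section 4, together with $W$. Define

$$\Psi^v_m=h_m\circ\Phi^v\circ h_m^{-1}.\tag{5.4}$$

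This diffeomorphism is the identity outside of

$$Z_m=\{p;\ \operatorname{dist}(p,U)\le\tau_m/2\}\times B(w+rb,rR),$$

and so it preserves $Z_m$. Since $|b|=2R$,

$$\delta_m\tau_m<|z-w|<3\delta_m\tau_m\quad\text{for }(p,z)\in Z_m.\tag{5.5}$$

Hence $V_m(S)$ contains the $\tau_m/3$-neighborhood of $Z_m$.

We now set $\Sigma_{m+1}=\Psi^a_m(\Sigma_m)$ and $\tau_{m+1}=r\rho$. We obtain $\mathcal S_{m+1}$ by adding to $\mathcal S_m$ those of the sets

$$(U\cap rX_i)\times\{w+r(b+a_i)\},\qquad1\le i\le q,\tag{5.6}$$

that are not empty. By (5.2),

$$\Sigma_{m+1}\text{ coincides with }h_m(\Gamma)\text{ in }V_m(S).\tag{5.7}$$

Let us check (5.1) and (5.2) for $m+1$. The new heights are at mutual distances at least $r\ell_*\ge\tau_{m+1}$. They lie in $B(w+rb,rR)$, so by (5.5) and (5.1) they are at distance at least $\tau_{m+1}$ from the old heights. For the same reason,

$$V_{m+1}(S')\cap Z_m=\emptyset\quad\text{for }S'\in\mathcal S_m,\tag{5.8}$$

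and (5.2) persists for the old sheets.

If $S'$ is the $i$th sheet in (5.6), then $V_{m+1}(S')\subset Z_m$. Each $(p,z)\in V_{m+1}(S')$ satisfies $p/r\in X_i^*$ and $\kappa(p/r)=1$. So (5.2) for $S'$ follows from (5.7) and (4.5).

This completes the construction. All the collars, and hence all the $Z_m$, lie in $V_0(S_0)\subset B(0,1/2)$. Thus $\Sigma_m$ is the image of $\mathbb R^d$ by a diffeomorphism that is the identity outside of that ball.

**Lemma 5.9.** *If $\delta$ is small enough, each $\Sigma_m$ is an $\varepsilon$-chord-arc surface.*

*Proof.* We show by induction that $\Sigma_m$ is $\gamma_m$-chord-arc, with $\gamma_m=\varepsilon/2+C\sum_{l<m}\delta_l$ and $C=C(d)$. For $\delta$ small, $\gamma_m\le\varepsilon$. Let $x\in\Sigma_{m+1}$ and $t>0$.

If $B(x,2t)$ does not meet $Z_m$, then $\gamma_{\Sigma_{m+1}}(x,t)=\gamma_{\Sigma_m}(x,t)$.

If it meets $Z_m$ and $t\le\tau_m/12$, then it is contained in $V_m(S)$. In this case $\gamma_{\Sigma_{m+1}}(x,t)\le\varepsilon/2$, by (5.7) and Lemma 4.4.

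Suppose finally that $t>\tau_m/12$. The map $\Psi^a_m$ moves points by at most $2rR\le24\delta_mt$, and it preserves the coordinate $p$. The part of the symmetric difference of $\Sigma_m$ and $\Sigma_{m+1}$ in $B(x,2t)$ is therefore contained in $G\cup\Psi^a_m(G)$, where $G$ is the product of a disk of radius $2t$ and a $k$-dimensional ball of radius $rR$. Its measure is at most $Ct^2(\delta_m\tau_m)^k\le C\delta_mt^d$, because $k\ge1$. Lemma 2.2 gives $\gamma_{\Sigma_{m+1}}(x,t)\le\gamma_m+C\delta_m$. $\square$

## 6. From an embedding of $A$ to a mapping of the whole space

We now prove the converse part of Theorem 1.10. Let $f:A\to\mathbb R^{N-2}$ be $L$-bi-Lipschitz, with $\max(d,4)\le N\le n$. By (3.2) we may assume that $L\le\lambda_0^{-1/2}$.

The points $v_i=L^{-1}(f(a_i)-f(a_1))$ form a $\lambda$-configuration, with $\lambda=L^{-2}\ge\lambda_0$. By Proposition 3.3(e) we may assume that the maps $\Phi^v$ preserve $\mathbb R^N=\mathbb R^2\times\mathbb R^{N-2}$. Define

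$$G_m=\Psi^v_m\circ(\Psi^a_m)^{-1},\qquad F_0=\mathrm{id},\qquad F_{m+1}=F_m\circ G_m.\tag{6.1}$$

By Lemma 4.4, $G_m$ is $K$-bi-Lipschitz with $K=CL^2$. It is the identity outside of $Z_m$. The next lemma says that the distortions of the $G_m$ do not accumulate.

**Lemma 6.2.** *For each $m\ge0$ the following hold.*

*(a) On the collar $V_m(S)$ of each sheet $S\in\mathcal S_m$, $F_m$ is a translation.*

*(b) $F_m(\Sigma_m)\subset\mathbb R^N$.*

*(c) $\|DF_m\|\le K$ and $\|(DF_m)^{-1}\|\le K$ everywhere.*

*Proof.* This is clear for $m=0$. Assume it for $m$, and let $S=U\times\{w\}$ be the sheet selected at step $m$. Outside of $Z_m$, $F_{m+1}=F_m$. The map $G_m$ preserves the open set $V_m(S)$, which contains the closure of $Z_m$. On $V_m(S)$, $F_{m+1}$ is therefore $G_m$ followed by a translation. This gives (c).

For the old sheets, (a) follows from (5.8). On the collar of the $i$th new sheet, $G_m$ is the translation by $(0,r_m(v_i-a_i))$, by (4.6). So (a) holds there too.

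For (b), note that $F_{m+1}(\Sigma_{m+1})=F_m(\Psi^v_m(\Sigma_m))$. Only the points of $\Psi^v_m(\Sigma_m\cap Z_m)$ need attention. They lie in $Z_m$, and also in $(0,w)+\mathbb R^N$, by (5.2) and because $\Phi^v(\mathbb R^d)\subset\mathbb R^N$. The translation that agrees with $F_m$ on $V_m(S)$ sends the sheet $S\subset\Sigma_m$ into $\mathbb R^N$. Hence it sends $(0,w)+\mathbb R^N$ to $\mathbb R^N$, and (b) follows. $\square$

Since $F_m$ is a diffeomorphism of the whole space, (c) implies that it is $K$-bi-Lipschitz. It is the identity outside of $B(0,1/2)$, as required.

## 7. From an embedding of the sheets to an embedding of $A$

Let $E$ be the union of all the sheets of all the families $\mathcal S_m$.

**Proposition 7.1.** *Let $N\ge3$. If there is an $L$-bi-Lipschitz map $f:E\to\mathbb R^N$, then $A$ has an $L$-bi-Lipschitz embedding in $\mathbb R^{N-2}$.*

This implies (1.11), and so completes the proof of Theorem 1.10. Indeed, each sheet lies in $\Sigma_m\cap B(0,1)$ for all large $m$. If infinitely many of these sets have $L$-bi-Lipschitz embeddings in $\mathbb R^N$, we normalize the embeddings to vanish at the origin, and a subsequence converges on $E$ to an $L$-bi-Lipschitz map.

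*Proof.* By (3.2) we may assume that $L^2\le1/\lambda_0$. Fix $\sigma\in(0,1/2)$. We shall embed $A$ up to additive errors $2\sigma$, and then let $\sigma$ tend to $0$.

**Step 1. An extremal derivative.** For a sheet $S=U\times\{w\}$, the map $f_S(p)=f(p,w)$ is $L$-bi-Lipschitz on $U$. Let $\mathcal K\subset[0,L^2]^2$ be the closure of the set of pairs

$$\big(|\partial_1f_S(p)|^2,\ |\partial_2f_S(p)|^2\big),$$

where $S$ is any sheet and $p$ is any point at which $f_S$ is differentiable. Set

$$\mu_1=\max\{x;\ (x,y)\in\mathcal K\},\qquad\mu_2=\max\{y;\ (\mu_1,y)\in\mathcal K\}.$$

For each $\theta>0$ there is $C_\theta\ge0$ such that

$$x\le\mu_1\quad\text{and}\quad y\le\mu_2+\theta+C_\theta(\mu_1-x)\qquad\text{for }(x,y)\in\mathcal K.\tag{7.2}$$

The reason is that $\mu_1-x$ has a positive lower bound on the compact part of $\mathcal K$ where $y\ge\mu_2+\theta$.

Set $B=3RL$. We choose $\theta$ small, then $W$ large, and then $\nu>0$ small, so that

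$$q\,(qWY)^2\,\nu+q\,(qY)^2\Big[\theta+\nu+C_\theta\Big(\nu+\frac{8LB}{WY}\Big)\Big]<\sigma^2.\tag{7.3}$$

This is possible because the factor in front of the bracket does not depend on $W$. It is for this purpose that the two families of strips have different widths.

Since $(\mu_1,\mu_2)\in\mathcal K$, there are a sheet $S=U\times\{w\}$ and a point $p_0\in U$ where $f_S$ is differentiable, with a differential $D(p)=p_1u_1+p_2u_2$ such that

$$|u_1|^2\ge\mu_1-\nu\quad\text{and}\quad|u_2|^2\ge\mu_2-\nu.\tag{7.4}$$

The linear map $D$ is $L$-bi-Lipschitz.

**Step 2. Blow-up.** By (5.3), the pair $(S,W)$ is selected for infinitely many $m$, and $r_m$ tends to $0$. For these $m$, let $p^m$ be a point of $r_m\Lambda_W$ closest to $p_0$. By (5.6) we can define

$$g_{i,m}(p)=r_m^{-1}\big[f\big(p^m+r_mp,\ w+r_m(b+a_i)\big)-f(p^m,w)\big]$$

for all $p\in X_i$ such that $p^m+r_mp\in U$. This includes any given bounded part of $X_i$ when $m$ is large.

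The map $g_{i,m}$ is $L$-Lipschitz. It differs by at most $L|b+a_i|\le B$ from

$$r_m^{-1}\big[f_S(p^m+r_mp)-f_S(p^m)\big],$$

which tends to $D(p)$ because $|p^m-p_0|=O(r_m)$. So, along a subsequence, each $g_{i,m}$ converges locally uniformly on $X_i$ to an $L$-Lipschitz map

$$g_i=D+\phi_i,\qquad\text{with }|\phi_i|\le B.$$

The bi-Lipschitz bounds for $f$ give

$$|g_i(p)-g_j(p')|\ge L^{-1}\ell_{ij}\quad\text{for }p\in X_i\text{ and }p'\in X_j,\tag{7.5}$$

$$|g_i(p)-g_j(p)|\le L\,\ell_{ij}\quad\text{for }p\in X_i\cap X_j.\tag{7.6}$$

Almost everywhere, the derivative of $g_{i,m}$ is a derivative of $f$ on a sheet. By (7.2), it satisfies

$$|\partial_1g|^2\le\mu_1\quad\text{and}\quad|\partial_2g|^2+C_\theta|\partial_1g|^2\le\mu_2+\theta+C_\theta\mu_1.\tag{7.7}$$

These conditions define a closed convex set of matrices, so they pass to weak limits. Thus (7.7) holds for $g=g_i$ almost everywhere on $X_i$.

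**Step 3. The $\phi_i$ are almost constant on a grid.** For $l=1,2$ we have

$$|\partial_lg_i|^2=|u_l|^2+2\langle u_l,\partial_l\phi_i\rangle+|\partial_l\phi_i|^2.$$

With $l=1$ and (7.4), this gives

$$|\partial_1\phi_i|^2+\big(\mu_1-|\partial_1g_i|^2\big)\le\nu-2\langle u_1,\partial_1\phi_i\rangle.\tag{7.8}$$

Both terms on the left are nonnegative. With $l=2$, and by (7.4), (7.7) and (7.8), we get

$$|\partial_2\phi_i|^2\le\theta+\nu+C_\theta\big(\nu-2\langle u_1,\partial_1\phi_i\rangle\big)-2\langle u_2,\partial_2\phi_i\rangle.\tag{7.9}$$

Consider a rectangle in $X_i$ with sides parallel to the axes. If its side in the direction $l$ has length $\Delta$, the mean value of $2\langle u_l,\partial_l\phi_i\rangle$ on it is at most $4LB/\Delta$ in absolute value.

Let $T$ be a large integer. Choose $(n_1,n_2)$ uniformly at random in $\{1,\dots,T\}^2$, and independently $(\xi_1,\xi_2)$ uniformly in $(-1/4,1/4)^2$. For $1\le i\le q$, consider the horizontal and vertical segments

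$$I_i=\big\{\big(WY(qn_1+x),\ Y(qn_2+i+\xi_2)\big);\ \tfrac12\le x\le q+\tfrac12\big\},$$

$$J_i=\big\{\big(WY(qn_1+i+\xi_1),\ Y(qn_2+x)\big);\ \tfrac12\le x\le q+\tfrac12\big\}.$$

They lie in $X_i$, and their lengths are $qWY$ and $qY$.

A random point of $I_i$ is uniformly distributed in a union of $T$ rectangles of horizontal side $TqWY$. By (7.8), the expected mean of $|\partial_1\phi_i|^2$ on $I_i$ is at most $\nu+O(1/T)$.

A random point of $J_i$ is uniformly distributed in a union of $T$ rectangles of horizontal side $WY/2$ and vertical side $TqY$. By (7.9), the expected mean of $|\partial_2\phi_i|^2$ on $J_i$ is at most the bracket in (7.3), plus $O(1/T)$.

On a segment, the squared oscillation of a Lipschitz map is at most the squared length times the mean square of its derivative. So (7.3) implies that, for $T$ large, the expectation of

$$\sum_{i=1}^q\big[(\operatorname{osc}_{I_i}\phi_i)^2+(\operatorname{osc}_{J_i}\phi_i)^2\big]$$

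is less than $\sigma^2$. Fix a choice of segments for which this sum is less than $\sigma^2$, and let $v_i$ be the value of $\phi_i$ at the point $I_i\cap J_i$. Then

$$|\phi_i-v_i|\le\sigma\quad\text{on }I_i\cup J_i.\tag{7.10}$$

**Step 4. Conclusion.** Let $i\ne j$, and let $p$ be the point where $I_i$ meets $J_j$. By (7.6) and (7.10),

$$|v_i-v_j|\le L\,\ell_{ij}+2\sigma\le2L.\tag{7.11}$$

The point $p$ is at distance at least $Y/4$ from the ends of both segments. If $x=(x_1,x_2)$ satisfies $|x|\le Y/4$, then $p+(x_1,0)\in I_i$ and $p-(0,x_2)\in J_j$. We apply (7.5) to these two points and use (7.10). This yields

$$|v_i-v_j+D(x)|\ge L^{-1}\ell_{ij}-2\sigma\quad\text{for }|x|\le Y/4.\tag{7.12}$$

Let $\pi$ be the orthogonal projection on the orthogonal complement of $D(\mathbb R^2)$, which has dimension $N-2$. There is $x\in\mathbb R^2$ such that $\pi(v_i-v_j)=v_i-v_j+D(x)$. By (7.11) and (4.1),

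$$|x|\le L|D(x)|\le L|v_i-v_j|\le2L^2\le2/\lambda_0\le Y/4.$$

So (7.12) applies, and

$$L^{-1}\ell_{ij}-2\sigma\le|\pi(v_i)-\pi(v_j)|\le L\,\ell_{ij}+2\sigma.$$

We identify the range of $\pi$ with $\mathbb R^{N-2}$, translate $\pi(v_1)$ to the origin, and let $\sigma$ tend to $0$ along a suitable sequence. The limit is an $L$-bi-Lipschitz embedding of $A$. $\square$

## 8. Infinite sets and examples

We first define $\Sigma_A$ for an arbitrary set $A\subset H'$ with at least two points. We may assume that $\varepsilon\le1/10$.

Choose finite sets $A_1\subset A_2\subset\cdots\subset A$, each with at least two points, whose union is dense in $A$. Apply Theorem 1.10 to $A_l$, with the constant $\varepsilon/l$. By (1.11), we can select among the resulting surfaces one, called $\Gamma_l$, such that

$$c_N(\Gamma_l\cap B(0,1))\ge\tfrac12\,c_{N-2}(A_l)\quad\text{for }3\le N\le l+2.\tag{8.1}$$

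Let $x_l=(4^{-l},0,\dots)\in\mathbb R^d$ and $\rho_l=\delta'\,4^{-l}/l$, where $\delta'\le1/100$ is small, depending on $d$ and $\varepsilon$. The balls $B_l=B(x_l,\rho_l)$ are disjoint. Set

$$\Sigma_A=\Big(\mathbb R^d\setminus\bigcup_{l\ge1}B_l\Big)\cup\bigcup_{l\ge1}\big[(x_l+\rho_l\Gamma_l)\cap B_l\big].\tag{8.2}$$

The diffeomorphisms given by Theorem 1.10, rescaled to the balls $B_l$, fit together into a homeomorphism of $H$ that maps $\mathbb R^d$ onto $\Sigma_A$. So $\Sigma_A$ is closed and homeomorphic to $\mathbb R^d$. It is smooth except at the origin, and equal to $\mathbb R^d$ outside of $B(0,1)$.

**Lemma 8.3.** *$\Sigma_A$ is an $\varepsilon$-chord-arc surface with vanishing constant.*

*Proof.* Let $x\in\Sigma_A$ and $t>0$.

Suppose first that $B(x,2t)$ meets some $B_l$ with $4^{-l}\ge10t$. Then it meets no other ball of the family, and $\Sigma_A$ coincides with $x_l+\rho_l\Gamma_l$ in $B(x,2t)$. Hence $\gamma_{\Sigma_A}(x,t)\le\varepsilon/l$. For each fixed $l$, this quantity also tends to $0$ with $t$, uniformly in $x$, because $\Gamma_l$ is smooth and is flat outside of a compact set.

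Otherwise, let $l(t)$ be the smallest $l\ge1$ such that $4^{-l}<10t$. The ball $B(x,2t)$ meets only balls $B_l$ with $l\ge l(t)$, and the sum of their radii is at most $20\,\delta't/l(t)$. Lemma 2.2, applied with $\Sigma=\mathbb R^d$, gives $\gamma_{\Sigma_A}(x,t)\le C\delta'/l(t)$. This is at most $\varepsilon$, and tends to $0$ with $t$. $\square$

**Proof of Theorem 1.8.** Clearly (c) implies (b).

Suppose that (b) holds for some $N\ge3$, with the constant $L$. The neighborhood contains $\Sigma_A\cap B_l$ for $l$ large. By (8.1), $c_{N-2}(A_l)\le2L$ for these $l$. A diagonal argument gives a bi-Lipschitz embedding of $\bigcup_lA_l$ in $\mathbb R^{N-2}$, which extends to $A$ by continuity. So (a) holds.

Suppose now that (a) holds with the constant $L$, and that $\max(d,4)\le N\le n$. For each $l$, Theorem 1.10 gives a $CL^2$-bi-Lipschitz diffeomorphism that maps $\Gamma_l$ into $\mathbb R^N$. We conjugate it by $x\mapsto x_l+\rho_lx$, which preserves $\mathbb R^N$, and get a diffeomorphism supported in $B_l$.

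The supports are disjoint, so the composition of the first $l$ of these maps satisfies the same bounds on its derivative and on the inverse of its derivative. It is therefore $CL^2$-bi-Lipschitz. These compositions and their inverses converge uniformly. The limit $F$ is a bi-Lipschitz homeomorphism of $H$ with $F(\Sigma_A)\subset\mathbb R^N$.

When $N=d$, the set $F(\Sigma_A)$ is closed in $\mathbb R^d$, and it is open by invariance of domain. So it is equal to $\mathbb R^d$. $\square$

**Proof of Theorem 1.7.** Take for $A$ the unit ball of $H'$. For $3\le N<n$ it has no bi-Lipschitz embedding in $\mathbb R^{N-2}$, since it contains a ball of dimension $N-1$. By Theorem 1.8, no neighborhood of the origin in $\Sigma_A$ embeds in $\mathbb R^N$. Smaller values of $N$ are then excluded too. $\square$

**Proof of Corollary 1.9.** We apply Theorem 1.8 with $N=d$. Recall that a piecewise linear embedding of a compact polyhedron is bi-Lipschitz.

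A planar graph has a piecewise linear embedding in $\mathbb R^2$, and a nonplanar graph has no topological embedding there. This proves (i).

For (ii), let $k=d-2\ge5$. We use Novikov's theorem (see [VKF, Section 10]) in the same way as [MTW]. It provides an effectively constructed sequence of closed, connected, combinatorial $k$-manifolds. Each of them is either piecewise linearly homeomorphic to the sphere or not simply connected, and no algorithm decides which case occurs.

Remove an open $k$-simplex from such a manifold, and realize the remaining complex $A$ in $\mathbb R^{2k+1}=\mathbb R^{n-2}$ with rational vertices in general position. In the first case $A$ is a piecewise linear ball, so it has a bi-Lipschitz embedding in $\mathbb R^k$.

Conversely, suppose that $A$ embeds topologically in $\mathbb R^k$. After removing a thin collar, we get a copy of $A$ whose boundary is a bicollared sphere. By the generalized Schoenflies theorem [Br] this copy is a ball, so the original manifold was simply connected.

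Thus $\Sigma_A$ is bi-Lipschitz equivalent to $\mathbb R^d$ exactly in the first case, and (ii) follows. $\square$

**Remark 8.4.** The selection in (8.1) serves only to obtain a vanishing constant. One can instead place in the balls $B_l$ all the surfaces $\Sigma_m$ associated with all the sets $A_j$, in any order. The result is still an $\varepsilon$-chord-arc surface, and Theorem 1.8 holds for it with the same proof, using (1.11) directly. Its definition makes no reference to the numbers $c_N$.
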